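\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem*{uThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Alg}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\trd}{\operatorname{tr.d.}}
\newcommand{\ld}{\operatorname{lin.d.}}
\newcommand{\eps}{\epsilon}

\begin{document}

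\title[Rigidity of natural models]{Rigidity of natural models: Borel green points and bad fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Borel subgroup of a complex algebraic group is algebraic as soon as it is definable in an expansion of the complex field of finite Morley rank. In particular, the subgroup of a bad field on the complex numbers is never Borel. If the expansion is only assumed to be superstable with the countable closure property, the subgroup is a real Lie subgroup, and its Lie dimension is determined by its Lascar rank. We also show that the Borel models of the theories of green points with countable closure are all unions of parallel spirals, and that there are none on an elliptic curve with complex multiplication. No transcendence conjecture is assumed.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which subgroups of complex algebraic groups can serve as natural models of Hrushovski constructions, when \emph{natural} is given the generous meaning of \emph{Borel}.

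Poizat \cite{Poi01a} constructed an algebraically closed field of Morley rank $\omega\cdot 2$ with a definable multiplicative subgroup of rank $\omega$, whose elements are called green points. The construction was a step towards a \emph{bad field}, that is, a field of finite Morley rank with a proper infinite definable multiplicative subgroup. Baudisch, Hils, Martin-Pizarro and Wagner \cite{BHMW} obtained one, of characteristic zero, by collapsing Poizat's field; see also \cite{CH}.

Zilber's programme \cite{ZSurvey} seeks to realise structures of this kind by objects of classical analysis. For green points it has succeeded. Correcting and extending \cite{ZBicol}, Caycedo and Zilber \cite{CZ} showed that the group
\[
G=\exp(\eps\R+Q),\qquad \eps=1+\beta i,\quad \beta\in\R\setminus\{0\},
\]
with $Q$ a non-trivial divisible subgroup of $\R$ of finite rank, gives a model on $\C^*$. They assume an instance of Schanuel's conjecture, which holds for generic $\beta$ by \cite{BKW}. They have a similar theorem for certain elliptic curves without complex multiplication, and they remark that they have no candidate for $G$ in the presence of complex multiplication. The same groups have since been studied over the real field \cite{Zhang}.

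Three questions are raised by this work. Does the collapsed theory also have a natural model? Are spirals the only way to realise green points? Can complex multiplication be allowed? We answer the first for all Borel subgroups, and the other two for all Borel subgroups with countable closure.

The main result is Theorem~\ref{thm:finite}, of which the following is a special case.

\begin{uThm}
Let $G$ be a Borel subgroup of a complex algebraic group. If $(\C,+,\cdot,G)$ has finite Morley rank, then $G$ is Zariski closed. In particular, no bad field on $\C$ has a Borel subgroup as its group of green points.
\end{uThm}

Only $G$ is assumed to be Borel; nothing is asked of the other definable sets. Some assumption is needed, because every theory of bad fields of characteristic zero has a model of cardinality continuum, and the underlying field of that model is isomorphic to $\C$. The theorem also excludes Borel examples of the hypothetical non-algebraic simple linear groups of finite Morley rank studied in \cite{Poi01b,BB}.

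The first half of the proof works in infinite rank. A superstable field has Lascar rank $\omega^\alpha\cdot r$ for some ordinal $\alpha$ and integer $r$. We write $\dd$ for the coefficient of $\omega^\alpha$ in the rank. The countable closure property asks that definable sets with $\dd=0$ be countable. The next statement is Theorem~\ref{thm:lie}.

\begin{uThm}
Let $G$ be a Borel subgroup of a complex algebraic group, definable in a superstable expansion of $\C$ with the countable closure property. Then $G$ is a real Lie subgroup, and $\dim_\R G=2\dd(G)/r$.
\end{uThm}

The ratio $2$ between the ranks of the field and of the green group is therefore the only one available to such a subgroup of $\C^*$. For Poizat's theory and its variants we obtain the following, as part of Theorem~\ref{thm:green}.

\begin{uThm}
Let $G$ be a Borel subgroup of $\C^*$ giving a model of a theory of green points with the countable closure property. Then $G=\exp(\eps\R+Q)$, where $\eps=1+\beta i$ with $\beta$ real and non-zero, and $Q$ is a countable dense subgroup of $\R$. On an elliptic curve with complex multiplication there is no Borel model with the countable closure property.
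\end{uThm}

The closest earlier results that we know concern sets which are tame from the outset. Marker \cite{Marker} showed that a semialgebraic expansion of $\C$ either adds nothing or defines $\R$. Peterzil and Starchenko \cite{PS} extended this to the o-minimal setting, and Hasson and Kowalski \cite{HK} treated strongly minimal expansions of $(\C,+)$ in that setting. Borel subgroups are far more varied: already in $\R$ they can have any Hausdorff dimension between $0$ and $1$ \cite{EV}. Rigidity is known for Borel subrings of $\R$ \cite{EM} and for dense Borel subgroups of simple Lie groups \cite{Saxce}. Those theorems use the ring structure or non-commutativity, and neither is available in $\C^*$.

The proof has three steps. First, a rank computation modelled on Kaufman's proof of the projection theorem \cite{Kaufman} gives an algebraic variety that meets almost every coset of a power of $G$ in a non-empty countable set. Generic projections play a similar part in \cite{EM}. Second, this variety yields a quasi-invariant measure on the group, and Mackey's converse to the existence of Haar measure \cite{Mackey} makes the group locally compact. Third, in finite rank the number of zeros on the group of a system of polynomials of degree $D$ is almost surely constant. Its mean over Kostlan's ensemble \cite{Kostlan} grows exactly as in B\'ezout's theorem, whereas interpolation produces more zeros than this unless the group is algebraic.

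Our results have two limitations. We do not weaken the transcendence hypotheses under which the spiral groups are known to be models. Also, our methods apply to subgroups and to manifolds, but not to arbitrary Borel sets; see Subsection~\ref{sub:question}.

Section~\ref{sec:theories} describes the theories, and Section~\ref{sec:prelim} relates genericity to Lebesgue measure. Section~\ref{sec:ccp} treats the countable closure case and Section~\ref{sec:finite} the finite rank case.

\section{The theories}\label{sec:theories}

\subsection{Superstable expansions of the complex field}

Let $\M$ be a superstable expansion of $(\C,+,\cdot)$. \emph{Definable} means definable in $\M$ with parameters. Ranks and generic points are taken in a sufficiently saturated elementary extension $K$. Statements about topology, measure or cardinality always refer to complex points.

By \cite{BL}, the Lascar rank of the field has the form $\U(K)=\omega^\alpha\cdot r$ with $r$ a positive integer. For a finite tuple $a$ and a small set $C$ in $K$, let $\dd(a/C)$ be the coefficient of $\omega^\alpha$ in $\U(a/C)$. We use the following standard consequences of the Lascar inequalities and of the theory of generic types; see \cite{BL,PoiBook}.
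\begin{enumerate}[(i)]
\item $\dd(ab/C)=\dd(a/Cb)+\dd(b/C)$.
\item $\dd(a/C)$ does not increase when $C$ is enlarged, is unchanged under non-forking extensions, and is $0$ when $a$ is algebraic over $C$.
\item For $a\in K^n$ we have $\dd(a/C)\le nr$. Equality holds exactly when $a$ realises the generic type of $K^n$ over $C$. This type is unique and definable.
\end{enumerate}

For a non-empty set $X$ defined over $C$, put $\dd(X)=\max_{a\in X}\dd(a/C)$. This does not depend on $C$. It is invariant under definable bijections, additive on products, and equal to the maximum on finite unions. It applies to definable subsets of any algebraic variety, by means of affine charts. A definable subset of $K^n$ is \emph{generic} if $\dd(X)=nr$. Exactly one of $X$ and its complement is generic.

\begin{Def}
$\M$ has the \emph{countable closure property (CCP)} if every definable set $X$ with $\dd(X)=0$ is countable. $\M$ has \emph{finite rank} if $\alpha=0$.
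\end{Def}

A structure of finite Morley rank has finite rank in this sense. In finite rank the sets with $\dd(X)=0$ are finite, so the CCP is automatic.

\subsection{Green points}

Let $\Alg$ be the multiplicative group or an elliptic curve, defined over a subfield $k_0$ of $\C$, and put $E=\Alg(\C)$. The theories of green points were constructed in \cite{Poi01a,Cay}, and their axioms are listed in \cite[Section~2]{CZ}. We need only the following properties of a model $(E,G)$, which we write additively.
\begin{enumerate}[(G1)]
\item $G$ is an $\End(\Alg)$-submodule of $E$.
\item There is a submodule $X_0$ of finite linear dimension which is \emph{strong}: every tuple $y$ in $G$ satisfies
$2\trd_{k_0}(y/X_0)-\ld(y/X_0)\ge 0$.
\item If $W\subset E^2$ is an irreducible curve which is not a coset of an algebraic subgroup, then $W\cap G^2$ is infinite.
\end{enumerate}
Property (G3) is the case $n=2$ of the EC-property of \cite{CZ}.

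The predimension in (G2) defines a closure operator. In this context the countable closure property means that finite sets have countable closure.

\section{Some preliminaries}\label{sec:prelim}

\subsection{Linear sections}

For an $l\times n$ matrix $A$ and $b\in K^l$, write $L(A,b)=\{x\in K^n: Ax=b\}$. We regard the pair $(A,b)$ as a point of $K^{ln+l}$.

\begin{Lemm}\label{lem:proj}
Let $a\in K^n$, and let $A$ be an $l\times n$ matrix which is generic over $Ca$. Then $\dd(Aa/CA)=\min\{\dd(a/C),\,lr\}$.
\end{Lemm}
\begin{proof}
Put $b=Aa$, $s=\dd(a/C)$ and $e=\dd(b/CA)$. By additivity, $\dd(a/CA)=s$ and $\dd(a/CAb)=s-e$. Hence $e\le\min\{s,lr\}$.

Let $a'$ realise a non-forking extension of $\tp(a/CAb)$ to $CAba$. Then $Aa'=b$ and $\dd(a'/CAa)=s-e$. If $a'=a$, this gives $e=s$. Otherwise $A$ lies in the space of matrices that annihilate $a-a'$. This is a linear space of dimension $ln-l$ defined over $aa'$. Computing $\dd(Aaa'/C)$ in two ways, we get
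\[
lnr+s+(s-e)=\dd(aa'/C)+\dd(A/Caa')\le 2s+(ln-l)r .
\]
Therefore $e\ge lr$.
\end{proof}

\begin{Lemm}\label{lem:section}
Let $X\subset K^n$ be defined over $C$, and let $(A,b)$ be generic over $C$, with $l$ rows. Then $X\cap L(A,b)$ is non-empty if and only if $\dd(X)\ge lr$. If $\dd(X)=lr$, then $\dd(X\cap L(A,b))=0$.
\end{Lemm}
\begin{proof}
Suppose $\dd(X)\ge lr$. Take $a\in X$ with $\dd(a/C)\ge lr$ and a matrix $A'$ generic over $Ca$. By Lemma~\ref{lem:proj}, the pair $(A',A'a)$ is generic over $C$. It thus has the same type over $C$ as $(A,b)$, and so $X\cap L(A,b)\neq\emptyset$.

Conversely, let $x\in X\cap L(A,b)$. Then
\[
\dd(x/CAb)+lr=\dd(xb/CA)=\dd(x/CA)\le\dd(X).
\]
The remaining assertions follow.
\end{proof}

\begin{Lemm}\label{lem:definable}
For a definable family $(X_c)$ of subsets of $K^n$, the set of $c$ such that $X_c$ is non-empty and $\dd(X_c)=0$ is definable.
\end{Lemm}
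\begin{proof}
We have $\dd(X_c)\ge1$ if and only if $\dd(X_c^r)\ge r$. By Lemma~\ref{lem:section}, this holds if and only if $X_c^r$ meets $L(A,b)$, where $(A,b)$ has one row and is generic over $c$ and the parameters of the family. The last condition is definable in $c$, because the generic type is definable.
\end{proof}

\subsection{Souslin sets and Lie subgroups}

A \emph{Souslin set} in a Polish space is a continuous image of a Borel subset of a Polish space. Such sets are also called analytic, a word we avoid because of its other meaning. Borel sets are Souslin. Souslin sets are closed under countable unions, countable intersections, and Borel images and preimages. They are measurable for every $\sigma$-finite Borel measure \cite[Theorem~21.10]{Kechris}.

\begin{Fact}[{\cite[29.19, 35.13 and 18.10]{Kechris}}]\label{fact:sections}
Let $R$ be a Souslin subset of a product $X\times Y$ of Polish spaces.
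\begin{enumerate}
\item The set of $x$ for which the section $R_x$ is uncountable is Souslin.
\item If every $R_x$ is countable, then $R$ is covered by the graphs of countably many Borel functions from $X$ to $Y$.
\end{enumerate}
\end{Fact}

\begin{Fact}[{Mackey \cite[Theorem~7.1]{Mackey}}]\label{fact:mackey}
Let $H$ be a Souslin subgroup of a Polish group, with the induced Borel structure. Suppose that $H$ carries a non-zero $\sigma$-finite Borel measure whose null sets are preserved by left translations. Then $H$ has a second countable locally compact group topology with the same Borel sets.
\end{Fact}

By an \emph{immersed manifold} we mean the image of an injective smooth immersion of a non-empty second countable manifold, all of whose components have the same dimension. An immersed manifold is $\sigma$-compact, hence Borel.

A subgroup $H$ of a Lie group is a \emph{Lie subgroup} if it contains, with countable index, the connected subgroup $H^0$ associated to some real Lie subalgebra. It need not be closed. It is an immersed manifold, of the dimension of that subalgebra.

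\subsection{Genericity and measure}

\begin{Lemm}\label{lem:measure}
A Lebesgue measurable set $S\subset\C^n$ which is contained in a non-generic definable set is null. Consequently, a measurable set which contains a generic definable set is conull.
\end{Lemm}
\begin{proof}
Suppose that $S$ has positive measure and that $S\subset X$, where $\dd(X)\le nr-1$. Fix $m>nr$ and consider the definable set
\[
T=\{(t_1,\dots,t_m)\in\C^{nm}:\exists x\ (x+t_1\in X\wedge\dots\wedge x+t_m\in X)\}.
\]
A point of $T$ is determined by $x$ and the $x+t_i$. Hence $\dd(T)\le nr+m(nr-1)<mnr$, and $T$ is not generic.

On the other hand, translation is continuous in $L^1$, so the sets $S-t_i$ have a common point whenever all the $t_i$ are small. Thus $T$ contains a ball. As $\PP^{nm}(\C)$ is compact, it is covered by finitely many images of this ball under projective transformations. So $\C^{nm}$ is a finite union of definable sets of dimension at most $\dd(T)$. This covering persists in $K$, which is a contradiction.
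\end{proof}

\begin{Prop}\label{prop:ae}
Assume the CCP. Let $X\subset\C^n$ be a definable Souslin set with $\dd(X)=lr$. Then $X\cap L(A,b)$ is non-empty and countable for almost every $(A,b)\in\C^{ln+l}$.

If $\M$ has finite rank, then there is an integer $N$ such that $X\cap L(A,b)$ has exactly $N$ points for almost every $(A,b)$.
\end{Prop}
\begin{proof}
Let $S$ be the set of $(A,b)$ for which the intersection is non-empty and countable. By Fact~\ref{fact:sections}, $S$ is a difference of Souslin sets, so it is measurable. By the CCP, $S$ contains the set of $(A,b)$ for which the intersection is non-empty with $\dd=0$. The latter set is definable by Lemma~\ref{lem:definable} and generic by Lemma~\ref{lem:section}. Lemma~\ref{lem:measure} shows that $S$ is conull.

In finite rank, the intersection is finite for a generic pair $(A,b)$, say of size $N$. The set of pairs with exactly $N$ intersection points is then definable and generic. It is also a difference of Souslin sets, and Lemma~\ref{lem:measure} applies again.
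\end{proof}

\begin{Lemm}\label{lem:dim}
Assume the CCP. If a definable set $X\subset\C^n$ is an immersed manifold, then $\dim_\R X=2\dd(X)/r$.
\end{Lemm}
\begin{proof}
Put $l=\dd(X)$, so that $\dd(X^r)=lr$. By Proposition~\ref{prop:ae} and Fubini's theorem, there is a matrix $A$ such that almost every fibre of the smooth map $A\colon X^r\to\C^l$ is non-empty and countable. By Sard's theorem, one of these fibres lies over a regular value. It is then a non-empty countable manifold of dimension $r\dim_\R X-2l$, so this number is $0$.
\end{proof}

\section{Models on the complex numbers: the countable closure case}\label{sec:ccp}

\subsection{The Theorem}

\begin{Thm}\label{thm:lie}
Let $\M$ be a superstable expansion of the complex field with the CCP. Let $G$ be a definable Souslin subgroup of a complex algebraic group. Then $G$ is a Lie subgroup, and
\[
\dim_\R G=\frac{2\dd(G)}{r}.
\]
\end{Thm}

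The theorem is obtained from Proposition~\ref{prop:cross} and the following lemma, which involves no model theory. The lemma is a short deduction from Mackey's theorem, and we prove it in Subsection~\ref{sub:main}.

\begin{Lemm}[\textbf{Main Lemma}]\label{lem:main}
Let $H$ be a Souslin subgroup of a second countable Lie group $\Gamma$, and let $Y\subset\Gamma$ be a Borel set. Suppose that
\[
\Omega=\{x\in\Gamma: Hx\cap Y\text{ is non-empty and countable}\}
\]
has positive Haar measure. Then $H$ is a Lie subgroup of $\Gamma$.
\end{Lemm}

\subsection{An Algebraic Cross-Section}

\begin{Lemm}\label{lem:chart}
Let $H$ be a definable Zariski dense subgroup of a connected complex algebraic group $\HH$, and let $U\subset\HH$ be a non-empty Zariski open set. Then $\dd(Hx\cap U)=\dd(H)$ for every $x\in\HH$.
\end{Lemm}
\begin{proof}
For each $z\in\HH$, the non-empty Zariski open set $\{h:h^{-1}z\in U\}$ meets $H$. So the sets $hU$ with $h\in H$ cover $\HH$, and finitely many of them suffice. It follows that $Hx$ is a finite union of translates of $Hx\cap U$.
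\end{proof}

\begin{Prop}\label{prop:cross}
Assume the CCP. Let $H$ be a definable, Souslin, Zariski dense subgroup of a connected complex algebraic group $\HH$, and suppose that $r$ divides $\dd(H)$. Then there is a locally closed subvariety $Y$ of $\HH$ such that $Hx\cap Y$ is non-empty and countable for almost every $x\in\HH$.
\end{Prop}
\begin{proof}
Write $\dd(H)=lr$. Choose a non-empty affine open subset $U$ of $\HH$ and embed it in some $\C^n$. Consider the set
\[
S=\{(x,A,b)\in\HH\times\C^{ln+l}: Hx\cap U\cap L(A,b)\text{ is non-empty and countable}\}.
\]
It is a difference of Souslin sets, by Fact~\ref{fact:sections}.

For each $x$, the set $Hx\cap U$ is definable and Souslin, and it has $\dd=lr$ by Lemma~\ref{lem:chart}. Proposition~\ref{prop:ae} shows that the section of $S$ over $x$ is conull. By Fubini's theorem there is a pair $(A,b)$ such that $(x,A,b)\in S$ for almost every $x$. Take $Y=U\cap L(A,b)$.
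\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Let $\GG$ be the identity component of the Zariski closure of $G$. The group $G\cap\GG$ is definable and Souslin, has finite index in $G$, and is Zariski dense in $\GG$. We may therefore assume that $G$ is a Zariski dense subgroup of $\GG$.

The subgroup $H=G^r$ of $\GG^r$ satisfies the hypotheses of Proposition~\ref{prop:cross}. By the Main Lemma, $H$ is a Lie subgroup. The projection of $H^0$ to the first factor is a connected Lie subgroup of countable index in $G$, so $G$ is a Lie subgroup too.

Finally, let $U$ be a non-empty affine open subset of $\GG$. Then $G\cap U$ is an immersed manifold of dimension $\dim_\R G$, and $\dd(G\cap U)=\dd(G)$ by Lemma~\ref{lem:chart}. The formula follows from Lemma~\ref{lem:dim}.
\end{proof}

\begin{Cor}
In the situation of Theorem~\ref{thm:lie}, an uncountable proper definable Souslin subgroup $G$ of $\C^*$, or of an elliptic curve, satisfies $\dd(G)=r/2$.
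\end{Cor}
\begin{proof}
An uncountable proper Lie subgroup of a connected two-dimensional Lie group has dimension $1$.
\end{proof}

\subsection{Proof of the Main Lemma}\label{sub:main}

Let $\lambda$ be a probability measure on $\Gamma$ equivalent to Haar measure. The set $\Omega$ is measurable by Fact~\ref{fact:sections}, and $h\Omega=\Omega$ for all $h\in H$. Choose a Borel set $\Omega'\subset\Omega$ with $\lambda(\Omega\setminus\Omega')=0$, and put
\[
R=\{(x,h)\in\Omega'\times H: h^{-1}x\in Y\}.
\]
This is a Souslin subset of $\Gamma\times\Gamma$. For $x\in\Omega'$, the section $R_x$ is in bijection with $Hx\cap Y$, so it is non-empty and countable. By Fact~\ref{fact:sections}, $R$ is covered by the graphs of Borel functions $\phi_1,\phi_2,\dots$ from $\Gamma$ to $\Gamma$.

For a relatively Borel subset $B$ of $H$, define
\[
\nu(B)=\sum_{j\ge1}2^{-j}\,\lambda\{x:(x,\phi_j(x))\in R\text{ and }\phi_j(x)\in B\}.
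\]
The sets on the right are Souslin, so $\nu$ is a well-defined finite measure on $H$. Their union is $BY\cap\Omega'$. Therefore
\begin{equation}\label{eq:null}
\nu(B)=0\iff\lambda(BY\cap\Omega)=0 .
\end{equation}
Since $\Omega\subset HY$, we have $\nu(H)>0$. For $h\in H$ we have $hBY\cap\Omega=h(BY\cap\Omega)$. So \eqref{eq:null} shows that the $\nu$-null sets are preserved by left translations.

By Fact~\ref{fact:mackey}, $H$ has a second countable locally compact group topology with the same Borel sets. The inclusion of $H$ in $\Gamma$ is a Borel homomorphism of Polish groups, so it is continuous \cite[Theorem~9.10]{Kechris}. Because it is injective and $\Gamma$ has no small subgroups, $H$ has no small subgroups either. Hence $H$ is a Lie group \cite{MZ}. The inclusion is then a smooth immersion. By second countability, the identity component of $H$ has countable index. \qed

\subsection{Green Points}

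For the theories of green points, (G3) provides the cross-section. Only a very weak form of countable closure is then needed. We write $\exp$ for the exponential map of $\Alg$.

\begin{Thm}\label{thm:green}
Let $G$ be a Souslin subgroup of $E$ such that $(E,G)$ can be expanded by constants to a model of a theory of green points. Let $W\subset E^2$ be an irreducible curve which is not a coset of an algebraic subgroup. The following are equivalent:
\begin{enumerate}
\item The set $(W-x)\cap G^2$ is countable for all $x$ in a subset of $E^2$ of positive measure.
\item $G=\exp(\eps\R+Q)$ for some $\eps\in\C^*$ and some countable subgroup $Q$ of $\C$.
\end{enumerate}
If they hold, then $G$ is dense in $E$, and $\Alg$ is not an elliptic curve with complex multiplication. If moreover $E=\C^*$, one can take $\eps=1+\beta i$ with $\beta\in\R\setminus\{0\}$, and $Q$ a dense subgroup of $\R$.
\end{Thm}

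\begin{Rem}
The countable closure property implies (1). Indeed, fix $x$ and a strong set $X$ of finite linear dimension over which $W-x$ is defined. A green point of $W-x$ is either algebraic over $X$, or generic on the curve and hence linearly independent over $X$. In both cases its predimension over $X$ is at most $0$, so it lies in the closure of $X$. The models of \cite{CZ} satisfy (2), and therefore (1).
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
Assume (1). By (G3), the set $W\cap(x+G^2)$ is non-empty for every $x$. The Main Lemma, applied with $H=G^2$ and $Y=W$, shows that $G^2$ is a Lie subgroup. Hence so is $G$. If $G$ had dimension $2$, it would be all of $E$, contrary to (1). If it had dimension $0$, then $W+G^2$ would be null, whereas it equals $E^2$. So $G^0=\exp(\eps\R)$ for some $\eps\ne0$, and (2) follows.

Assume (2). Subtraction maps the product of the smooth locus of $W$ with $G^2$ smoothly to $E^2$, and both manifolds have real dimension $4$. By Sard's theorem almost every fibre is discrete. As $W$ has only finitely many singular points, this gives (1).

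From now on assume (1) and (2). Suppose $\Alg$ had an endomorphism acting on the Lie algebra by a non-real number $\tau$. By (G1), $G$ would contain $\exp(\eps\R+\tau\eps\R)=E$, which is false.

Suppose next that $G$ is not dense. Its closure is then a closed subgroup of dimension $1$, with identity component $G^0$. So $G$ is open in its closure, and is therefore closed. We find a curve that violates (G3).

If $\Alg$ is an elliptic curve, then $(W-x)\cap G^2$ is compact. For almost every $x$ it avoids the singular points of $W-x$, and it is discrete by Sard's theorem. Hence it is finite.

If $E=\C^*$, choose $\mu\in\C^*$ with $-\mu\notin G$. Let $c\notin G\cup\mu G\cup\{0\}$ be a regular value of the map $(y_1,y_2)\mapsto y_1+\mu y_2$ on $G^2$. Its fibre is discrete and closed in $(\C^*)^2$. If it were infinite, it would contain a sequence along which $y_1\to0$, or $y_2\to0$, or both coordinates tend to infinity. As $G$ is closed, these three cases give $c/\mu\in G$, $c\in G$ and $-\mu\in G$ respectively, and each is excluded. So the line $y_1+\mu y_2=c$ has only finitely many green points. This proves that $G$ is dense.

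Finally, let $E=\C^*$. If $\eps\in\R$, then $G$ contains all the prime numbers. If $\eps\in i\R$, then $G$ contains $\varpi/\bar\varpi$ for every Gaussian prime $\varpi$. In both cases $G$ contains infinitely many multiplicatively independent algebraic numbers, contrary to (G2). We can thus rescale $\eps$ to the form $1+\beta i$ with $\beta\neq0$. Then $\exp^{-1}(G)=\eps\R\oplus Q$, where $Q=\exp^{-1}(G)\cap\R$. The group $Q$ is countable, and it is dense in $\R$ because $G$ is dense in $\C^*$.
\end{proof}

\section{Models on the complex numbers: the finite rank case}\label{sec:finite}

\subsection{The Theorem}

Throughout this section $\M$ has finite rank.

\begin{Thm}\label{thm:finite}
Let $\M$ be a superstable expansion of the complex field of finite rank, for instance one of finite Morley rank. Then every definable Souslin subgroup of a complex algebraic group is Zariski closed.
\end{Thm}

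Theorem~\ref{thm:lie} reduces this to a statement about manifolds.

\begin{Prop}\label{prop:manifold}
Let $X\subset\C^n$ be a definable immersed manifold. Then every irreducible component of the Zariski closure of $X$ has complex dimension $\frac12\dim_\R X$.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $G$ be such a subgroup. Passing to a subgroup of finite index as before, we may assume that $G$ is Zariski dense in a connected algebraic group $\GG$. By Theorem~\ref{thm:lie}, $G$ is a Lie subgroup.

Let $U$ be a non-empty affine open subset of $\GG$. Then $G\cap U$ is a definable immersed manifold which is Zariski dense in $U$. Proposition~\ref{prop:manifold} gives $\dim_\R G=2\dim_\C\GG$. So $G$ is open in the connected Lie group $\GG(\C)$, and is equal to it.
\end{proof}

\begin{Cor}
If $G$ is an infinite proper Souslin subgroup of $\C^*$ or of a complex elliptic curve, then no expansion of $(\C,+,\cdot,G)$ has finite Morley rank. \qed
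\end{Cor}

\begin{Cor}
A definable smooth submanifold $X$ of $\C^n$ which is closed in the Euclidean topology is an algebraic variety.
\end{Cor}
\begin{proof}
Let $Z$ be the Zariski closure of $X$. By Proposition~\ref{prop:manifold}, the smooth locus $Z^{\mathrm{sm}}$ has the same real dimension as $X$. Hence $X\cap Z^{\mathrm{sm}}$ is open and closed in $Z^{\mathrm{sm}}$. Each irreducible component of $Z$ meets $Z^{\mathrm{sm}}$ in a connected dense subset, and this subset meets $X$. So $X\supset Z^{\mathrm{sm}}$, and $X=Z$ because $X$ is closed.
\end{proof}

We turn to Proposition~\ref{prop:manifold}. The Zariski closure of a power of $X$ is the corresponding power of the Zariski closure. So we may replace $X$ by $X^r$. By Lemma~\ref{lem:dim} we then have
\[
\dd(X)=sr\qquad\text{and}\qquad\dim_\R X=2s
\]
for some integer $s$. If $s=0$, then $X$ is finite, so assume $s\ge1$.

For $D\ge1$, let $P_D$ be the space of complex polynomials in $n$ variables of degree at most $D$. Let $v$ be the map which sends a point of $\C^n$ to the tuple of its non-constant monomials of degree at most $D$. An element $f$ of $P_D^s$ has the form $Av(x)-b$. Apply Proposition~\ref{prop:ae} to $v(X)$. We obtain an integer $N_D$ such that
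\begin{equation}\label{eq:count}
\#\{x\in X:f(x)=0\}=N_D\quad\text{for almost every }f\in P_D^s .
\end{equation}
The next two subsections estimate $N_D$ in two incompatible ways, unless $X$ is as claimed.

\subsection{The B\'ezout Identity}

\begin{Lemm}\label{lem:bezout}
$N_D=N_1D^s$ for all $D\ge1$.
\end{Lemm}
\begin{proof}
Let $f_1,\dots,f_s$ be independent copies of the random polynomial
\[
\sum_{|\mu|\le D}\left(\frac{D!}{(D-|\mu|)!\,\mu_1!\cdots\mu_n!}\right)^{1/2}\xi_\mu\,z^\mu ,
\]
where the $\xi_\mu$ are independent standard complex Gaussian variables. The covariance of each $f_j$ is
\[
\kappa(z,w)=\Bigl(1+\sum_i z_i\bar w_i\Bigr)^D .
\]
The law of $f=(f_1,\dots,f_s)$ is absolutely continuous on $P_D^s$. By \eqref{eq:count}, the expected number of zeros of $f$ on $X$ is $N_D$.

Sard's theorem, applied to the constant term of $f$, shows that almost surely all these zeros are non-degenerate. The Kac--Rice formula \cite[Theorem~6.2]{AW}, applied in a countable family of charts, therefore gives
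\begin{equation}\label{eq:rice}
N_D=\int_X\mathbf{E}\Bigl[\,\bigl|{\det}_\R(df_p|_{T_pX})\bigr|\ \Big|\ f(p)=0\Bigr]\,\rho_p\;d\mathrm{vol}(p).
\end{equation}
Here the volume and the determinant refer to the Euclidean metrics, and $\rho_p$ is the density of $f(p)$ at $0$.

Write $\kappa=\kappa(p,p)=(1+|p|^2)^D$. Then $\rho_p=(\pi\kappa)^{-s}$. Conditionally on $f(p)=0$, the differentials $d(f_j)_p$ are independent centred complex Gaussian linear forms on $\C^n$. Their covariance is
\[
\partial\bar\partial\kappa-\frac{\partial\kappa\otimes\bar\partial\kappa}{\kappa}
=\kappa\,\partial\bar\partial\log\kappa
=D\kappa\,\partial\bar\partial\log(1+|p|^2).
\]
So the conditional law of $df_p$ is that of $\sqrt{D\kappa}\,\Xi_p$, where $\Xi_p$ is a random linear map whose law does not depend on $D$.

The determinant in \eqref{eq:rice} has size $2s$. The integrand is therefore
\[
(D\kappa)^s(\pi\kappa)^{-s}\,\mathbf{E}\bigl|{\det}_\R(\Xi_p|_{T_pX})\bigr|
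=D^s\,\pi^{-s}\,\mathbf{E}\bigl|{\det}_\R(\Xi_p|_{T_pX})\bigr| .
\]
This is $D^s$ times the integrand for $D=1$.
\end{proof}

\subsection{Interpolation}

\begin{Lemm}\label{lem:linear}
Let $T$ be a real subspace of dimension $2s$ of a finite-dimensional complex vector space. Then some complex linear map to $\C^s$ is injective on $T$.
\end{Lemm}
\begin{proof}
Let $u_1,\dots,u_a$ be a complex basis of $T\cap iT$. Let $w_1,\dots,w_{2b}$ be a real basis of a complement of $T\cap iT$ in $T$, so that $a+b=s$.

These vectors are linearly independent over $\C$. Indeed, suppose $w+iw'\in T\cap iT$, where $w$ and $w'$ are real combinations of the $w_j$. Then $iw'\in T$, so $w'\in T\cap iT$. This forces $w'=0$, and then $w=0$.

Let $e_1,\dots,e_s$ be the standard basis of $\C^s$. Send $u_j$ to $e_j$, $w_{2j-1}$ to $e_{a+j}$ and $w_{2j}$ to $ie_{a+j}$, and extend linearly.
\end{proof}

Let $V$ be an irreducible component of the Zariski closure of $X$, and put $e=\dim_\C V$. Let $V_0$ be the set of points of $V$ at which the whole Zariski closure is smooth. Then $V_0$ is Zariski open in $V$, and $X\cap V_0$ is Zariski dense in $V$. Near a point $p\in X\cap V_0$, the manifold $X$ lies in $V$. So $T_pX\subset T_pV$, and in particular $e\ge s$.

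\begin{Lemm}\label{lem:interp}
$N_D\ge\binom{D+e}{e}-e$ for all $D\ge1$.
\end{Lemm}
\begin{proof}
Put $m=\binom{D+e}{e}-e$. Some $e$ of the coordinates are algebraically independent on $V$. So the restrictions to $V$ of the elements of $P_D$ form a space of dimension at least $m+e$.

For $1\le j\le m$, let $O_j$ be the set of $(p_1,\dots,p_m)\in V_0^m$ such that the map
\[
P_D\to\C^m\oplus T^*_{p_j}V,\qquad g\mapsto\bigl(g(p_1),\dots,g(p_m),dg_{p_j}\bigr)
\]
is surjective. The set $O_j$ is Zariski open. To see that it is non-empty, choose $p_j$ first. The value and the differential at $p_j$ impose $e+1$ independent conditions, already on polynomials of degree one. Then choose the other $m-1$ points in turn. At each step fewer than $m+e$ conditions have been imposed. Hence some polynomial satisfies them without vanishing identically on $V$, and we take the next point outside its zero set.

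As $V_0^m$ is irreducible, the intersection of the $O_j$ is a non-empty Zariski open set. It therefore contains a tuple $(p_1,\dots,p_m)$ of points of $X\cap V_0$. These points are distinct.

Let $I\subset P_D$ be the space of polynomials which vanish at all the $p_j$. It maps onto each cotangent space $T^*_{p_j}V$. By Lemma~\ref{lem:linear}, for each $j$ the function
\[
f\mapsto{\det}_\R(df_{p_j}|_{T_{p_j}X})
\]
is a non-zero real polynomial on $I^s$. Choose $f\in I^s$ at which none of these $m$ polynomials vanishes. Then $f$ has $m$ non-degenerate zeros on $X$. By the implicit function theorem, every element of $P_D^s$ close to $f$ has at least $m$ zeros on $X$. Now \eqref{eq:count} gives $N_D\ge m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:manifold}]
By Lemmas~\ref{lem:bezout} and~\ref{lem:interp},
\[
\binom{D+e}{e}-e\le N_1D^s\qquad\text{for all }D\ge1 .
\]
The left side is a polynomial of degree $e$ in $D$, with positive leading coefficient. So $e\le s$, and hence $e=s=\frac12\dim_\R X$.
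\end{proof}

\subsection{The question of arbitrary Borel sets}\label{sub:question}

We have not been able to decide whether every Borel set which is definable in a finite rank expansion of $\C$ is constructible. Proposition~\ref{prop:ae} holds for all such sets, so the numbers $N_D$ are still defined. What is missing is Lemma~\ref{lem:bezout}, whose proof needs tangent spaces. For subgroups these are supplied by translation invariance, through the Main Lemma. For a general Borel set we have no substitute. A comparable restriction appears in Mauldin's work \cite{Mauldin} on planar sets that meet every line in exactly two points, where the examples excluded are the rectifiable ones.

We also do not know whether a Borel model of a theory of green points must contain a one-parameter subgroup when condition (1) of Theorem~\ref{thm:green} is dropped.

\end{document}
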